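\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage[top=1in,bottom=1in,left=0.75in,right=0.75in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{A Short Proof of the Liu--Ying Bound for Load Balancing in the Sub-Halfin-Whitt Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Abstract}

This paper revisits a theorem of Liu and Ying on systems of $N$ servers, each holding at most $b$ jobs, at load $\lambda=1-N^{-\alpha}$ with $0<\alpha<0.5$. Their theorem bounds the steady-state queue length under every load balancing algorithm that is likely to find an idle server when enough servers are idle. We prove it in about a page, without Stein's method, state space collapse or a tail bound. The proof combines the balance equation for the total number of jobs with the one for the number of waiting jobs, and otherwise needs only the inequality $z\le e^{z-1}$. It also gives a stronger result: the error term $29b/(\sqrt N\log N)$ can be replaced by $e^{2b}/N^{3/2}$, and the condition $b=o(\sqrt{\log N})$ can be relaxed to $b\le\frac14\log N$.

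\section{Introduction}

This paper concerns $N$ parallel queues fed by one dispatcher, with room for $b$ jobs at each server and load $\lambda=1-N^{-\alpha}$, $0<\alpha<0.5$. Write $S_i$ for the steady-state fraction of servers that hold $i$ or more jobs, and put $k=1+\frac{1}{2(b-1)}$. Suppose that an arrival is sent to a busy server with probability at most $1/\sqrt N$ whenever the fraction of busy servers is at most $\lambda+k\log N/\sqrt N$. Liu and Ying \cite[Theorem 1]{LY18} proved that if $b=o(\sqrt{\log N})$, then for all sufficiently large $N$,
\begin{equation}\label{eq:LY}
E\left[\max\left\{\sum_{i=1}^bS_i-\lambda-\frac{k\log N}{\sqrt N},\,0\right\}\right]\le\frac{29b}{\sqrt N\log N}.
\end{equation}
They deduced that waiting vanishes asymptotically under join-the-shortest-queue (JSQ), idle-one-first (I1F) \cite{GW19}, join-the-idle-queue (JIQ) \cite{Lu11}, and power-of-$d$-choices (Po$d$) \cite{Mit96,VDK96} with $d=N^\alpha\log N$. We give a short, self-contained proof of \eqref{eq:LY}.

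\subsection{Related Work and Our Contributions}

In the Halfin-Whitt regime ($\alpha=0.5$), the diffusion limit of JSQ was found in \cite{EG18}, and convergence of the stationary distributions was proved in \cite{Bra20}. Recent work \cite{You26} obtains stationary limits in this and heavier regimes for a class of algorithms with infinite buffers and strict priority to idle servers.

For $\alpha<0.5$, the proof of \eqref{eq:LY} in \cite{LY18} has four stages:
\begin{enumerate}
\item[(i)] a Stein equation, whose solution is expanded with the help of two gradient bounds;
\item[(ii)] a drift estimate for a Lyapunov function defined as the minimum of two linear functions;
\item[(iii)] state space collapse (SSC), derived from (ii) and the tail bound of \cite{BGT01};
\item[(iv)] a split of the main error term along the collapse event, after which one part is absorbed into the left-hand side.
\end{enumerate}
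Stein's method and SSC also underlie the journal version \cite{LY20} and the extensions to heavier loads \cite{LY19}, Coxian service times \cite{LGY20,LGY22}, bipartite graphs \cite{WZS20} and heterogeneous servers \cite{LY25}. The analysis of Po$d$ in \cite{VCM22} dispenses with Stein's method, but applies SSC iteratively. We know of no earlier proof of \eqref{eq:LY} that avoids SSC.

Our proof uses none of (i)--(iv). We show directly that
\[
E\left[\exp\left(\sqrt N\left(\sum_{i=1}^bS_i-\lambda\right)\right)\right]\le\frac{e^{2b}}{b},
\]
from which \eqref{eq:LY} is immediate. The main obstacle is that nothing is assumed about routing when too many servers are busy. In those states, however, the total number of jobs is decreasing. Under an exponential weight this decrease outweighs the worst possible routing, state by state, so the probability of those states does not have to be estimated first.

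Exponential test functions are a standard tool. They appear in Hajek's drift analysis \cite{Haj82} and are the basis of the transform method of Hurtado-Lange and Maguluri \cite{HM20}. Closest in technique is \cite{JHM23}, which bounds moment generating functions for the $M/M/N$ queue and, with the help of SSC, for JSQ with $\alpha>1$. From \cite{LY18} we take the two quantities to be tracked, total jobs and waiting jobs, and the observation that a finite buffer makes waiting jobs enter service at a rate comparable to their number. Our contribution is to combine the two exponential balance equations through the pointwise bound of Lemma~\ref{lem:point}.

\section{Model and Main Results}

Jobs arrive in a Poisson stream of rate $\lambda N$, and each is assigned at once to one of $N$ servers. Every server works first-come-first-served, with independent exponential service times of mean one. A job assigned to a server that already holds $b\ge2$ jobs is lost. The state is $s=(s_1,\dots,s_b)$, where $s_i\in\{0,\frac1N,\dots,1\}$ is the fraction of servers holding $i$ or more jobs. Thus $s_1\ge\dots\ge s_b$, and we set $s_{b+1}=0$.

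As in \cite{LY18}, the algorithm is assumed to make the state a continuous-time Markov chain, and $S$ has the stationary distribution of this finite chain. Let $A_i(s)$ be the probability that an arrival in state $s$ is assigned to a server holding $i$ or more jobs. Then $A_0=1$, $A_1$ is the probability of choosing a busy server, and $A_b$ is the probability of loss. Logarithms are natural.

\begin{theorem}\label{thm:main}
Let $\lambda=1-N^{-\alpha}$ with $0<\alpha<0.5$, and let $N\ge21$. Suppose that
\begin{equation}\label{eq:cond}
A_1(s)\le\frac1{\sqrt N}\quad\text{whenever}\quad s_1\le\lambda+\frac{\log N}{\sqrt N}.
\end{equation}
Then
\begin{equation}\label{eq:mgf}
E\left[\exp\left(\sqrt N\left(\sum_{i=1}^bS_i-\lambda\right)\right)\right]\le\frac{e^{2b}}{b},
\end{equation}
and for every $k\ge1$,
\begin{equation}\label{eq:excess}
E\left[\max\left\{\sum_{i=1}^bS_i-\lambda-\frac{k\log N}{\sqrt N},\,0\right\}\right]\le\frac{e^{2b}}{N^{3/2}}.
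\end{equation}
In particular, \eqref{eq:LY} holds whenever $b\le\frac14\log N$.
\end{theorem}

This contains the theorem of Liu and Ying in full. Their routing hypothesis implies \eqref{eq:cond} because their $k$ exceeds one, and $b=o(\sqrt{\log N})$ implies $b\le\frac14\log N$ for large $N$. In their range of $b$, the right-hand side of \eqref{eq:excess} is $N^{-3/2+o(1)}$.

For large $N$, any state with $s_1\le\lambda+\log N/\sqrt N$ has $1-s_1\ge\frac12N^{-\alpha}$. So, as noted in \cite{LY18}, the following algorithms qualify.
\begin{itemize}
\item \textbf{JSQ, I1F and JIQ} use an idle server if there is one. Hence $A_1(s)=0$ in these states.
\item \textbf{Po$d$} chooses the shortest of $d$ randomly sampled queues. If $d\ge N^\alpha\log N$, then in these states $A_1(s)\le s_1^d\le e^{-d(1-s_1)}\le1/\sqrt N$.
\end{itemize}

Theorem~\ref{thm:main} also sharpens the waiting bounds of \cite[Corollary 1]{LY18}. In steady state, let $p_{\mathcal W}$ be the probability that an arrival is assigned to a busy server, and let $W$ be the waiting time of an admitted job.

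\begin{cor}\label{cor:wait}
Under the hypotheses of Theorem~\ref{thm:main}, with $b\le\frac14\log N$,
\[
p_{\mathcal W}\le\frac2{\sqrt N}\qquad\text{and}\qquad E[W]\le(b-1)\,p_{\mathcal W}.
\]
Under JSQ, I1F and JIQ we have, in addition, $p_{\mathcal W}\le\exp\left(2b-N^{0.5-\alpha}\right)$.
\end{cor}

The theorem is proved in Section~\ref{sec:proof} and the corollary in Section~\ref{sec:cor}. Let $e_i$ be the $i$th unit vector divided by $N$. The generator of the chain is
\begin{equation}\label{eq:gen}
Gg(s)=N\sum_{i=1}^b\Big[\lambda\big(A_{i-1}(s)-A_i(s)\big)\big(g(s+e_i)-g(s)\big)+(s_i-s_{i+1})\big(g(s-e_i)-g(s)\big)\Big],
\end{equation}
where terms of rate zero are omitted. Since the state space is finite, $E[Gg(S)]=0$ for every $g$. We apply this identity to two exponential functions, and then use
\begin{equation}\label{eq:elem}
z\le e^{z-1}\qquad\text{for all real }z.
\end{equation}

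\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Put $\delta=1/\sqrt N$ and define
\[
X=\sqrt N\,(S_1-\lambda),\qquad Y=\sqrt N\sum_{i=2}^bS_i.
\]
Up to centering and scaling, $X$ counts busy servers, $Y$ counts waiting jobs, and $X+Y$ counts all jobs. We abbreviate $A_i(S)$ to $A_i$.

\subsection{Two Balance Inequalities}

\begin{lemma}\label{lem:balance}
We have
\begin{align}
E\big[(1-X)\,e^{X+Y}\big]&\ge0,\label{eq:total}\\
E\big[(\sqrt N A_1-Y/b)\,e^{Y}\big]&\ge0.\label{eq:waiting}
\end{align}
\end{lemma}

\begin{proof}
Suppose a function $F$ of the state jumps up by $\delta$ at rate $NU$, jumps down by $\delta$ at rate $ND$, and has no other jumps. Then $Ge^F=N(1-e^{-\delta})(e^\delta U-D)e^F$, so
\begin{equation}\label{eq:flow}
E\big[(e^\delta U-D)\,e^F\big]=0.
\end{equation}
Also, $\lambda\le1-\delta\le e^{-\delta}$ gives $\lambda e^\delta\le1$, and therefore $\lambda e^\delta-\lambda=\lambda e^\delta(1-e^{-\delta})\le\delta$.

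For $F=X+Y$, \eqref{eq:gen} gives $U=\lambda(1-A_b)$ and $D=S_1$. Hence
\[
e^\delta U-D\le\lambda+\delta-S_1=\delta(1-X).
\]
For $F=Y$, it gives $U=\lambda(A_1-A_b)$ and $D=S_2$. Since $\delta Y=S_2+\dots+S_b\le bS_2$,
\[
e^\delta U-D\le A_1-S_2\le\delta(\sqrt NA_1-Y/b).
\]
Substituting these two bounds into \eqref{eq:flow} proves the lemma.
\end{proof}

\subsection{A Pointwise Bound}

The routing condition is used only in the next lemma.

\begin{lemma}\label{lem:point}
In every state, $(2-X)e^{X-1}+\sqrt NA_1\le2$.
\end{lemma}

\begin{proof}
If $X\le\log N$, the first term is at most $1$ by \eqref{eq:elem} with $z=2-X$, and the second is at most $1$ by \eqref{eq:cond}. If $X>\log N$, then $X>3$ because $N\ge21$. The first term is then at most $-N/e\le-\sqrt N$, and the second is at most $\sqrt N$.
\end{proof}

Applying \eqref{eq:total}, Lemma~\ref{lem:point} and \eqref{eq:waiting} in turn, and finally \eqref{eq:elem} with $z=2b-Y$, we obtain
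\[
E\big[e^{X+Y-1}\big]\le E\big[(2-X)e^{X-1}e^Y\big]\le E\big[(2-\sqrt NA_1)e^Y\big]\le E\big[(2-Y/b)e^Y\big]\le\frac{e^{2b-1}}{b}.
\]
This is \eqref{eq:mgf}. Since $\max\{z,0\}\le e^z$ and $k\ge1$, the left-hand side of \eqref{eq:excess} equals
\[
\frac1{\sqrt N}\,E\big[\max\{X+Y-k\log N,\,0\}\big]\le\frac{E[e^{X+Y}]}{N^{k+1/2}}\le\frac{e^{2b}}{N^{3/2}}.
\]
If $b\le\frac14\log N$, the last expression is at most $1/N\le1/(\sqrt N\log N)$, which gives \eqref{eq:LY}. \hfill$\square$

\section{Proof of the Corollary}\label{sec:cor}

Since $Y\ge0$, \eqref{eq:mgf} and Markov's inequality give $\Pr(X\ge t)\le e^{2b-t}$ for every $t$. Poisson arrivals see the stationary distribution, so by \eqref{eq:cond},
\[
p_{\mathcal W}=E[A_1]\le\frac1{\sqrt N}+\Pr(X>\log N)\le\frac1{\sqrt N}+\frac{e^{2b}}{N}\le\frac2{\sqrt N}.
\]
Under JSQ, I1F and JIQ, a busy server is chosen only when $S_1=1$, that is, when $X=N^{0.5-\alpha}$. Taking $t=N^{0.5-\alpha}$ gives the additional bound.

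Let $p_{\mathcal B}\le p_{\mathcal W}<1$ be the loss probability. An admitted job waits only if its server is busy, and then for at most $b-1$ service completions, each taking mean time one. Therefore
\[
E[W]\le(b-1)\,\frac{p_{\mathcal W}-p_{\mathcal B}}{1-p_{\mathcal B}}\le(b-1)\,p_{\mathcal W}.\tag*{$\square$}
\]

\section{Conclusion}

We derived the Liu--Ying bound from two balance inequalities and one pointwise estimate. The argument is non-asymptotic, allows buffers of logarithmic size, and bounds an exponential moment of the total number of jobs. It shows that the theorem needs neither a generator approximation nor state space collapse.

\end{document}
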